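\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amsthm, amsmath, amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conj}[theorem]{Conjecture}

\newcommand{\cF}{\mathcal F}
\newcommand{\VC}{\operatorname{VCdim}}

\title{A Short Proof of Katona's Shadow Equality\\ under Bounded VC-Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $r$-uniform family of VC-dimension at most $k<r$ is never larger than its $k$-shadow. Zhao and Ge recently showed that the only nonempty extremal families are the complete $r$-uniform families on $r+k$ points, extending a classical theorem of Katona. We give a short proof of both statements from first principles. It rests on one observation: for an extremal family, the inverse of the inclusion matrix takes the value $1/\binom rk$ at every incident pair. Katona's theorem is not used, and follows as a special case.
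\end{abstract}

\section{Introduction}

The Vapnik--Chervonenkis (VC) dimension measures how freely a set system can cut a small set of points. The \emph{traces} of $\cF\subseteq2^{[n]}$ on $E\subseteq[n]$ are the sets $F\cap E$ with $F\in\cF$. If every subset of $E$ is a trace, then $E$ is \emph{shattered}, and $\VC(\cF)$ denotes the maximum of $|E|$ over all shattered $E$. The basic result of the subject, due to Sauer, Shelah, and Vapnik and Chervonenkis \cite{Sauer,Shelah,VC}, is that $\VC(\cF)\le k$ implies $|\cF|\le\sum_{i\le k}\binom ni$.

Intersecting families are natural examples. Suppose that $\cF$ is $r$-uniform and \emph{$t$-intersecting}, meaning that any two members share at least $t$ points. A shattered set lies inside one member and avoids another, so $\VC(\cF)\le r-t$. It is therefore reasonable to ask which theorems about intersecting families need only this consequence.

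For the size of the family, the answer is delicate. Frankl and Pach \cite{FP} proved the bound $\binom nk$ for uniform families of VC-dimension at most $k$. Already for $r=k+1$, a construction of Ahlswede and Khachatrian \cite{AK} is larger than the Erd\H{o}s--Ko--Rado star. Better upper bounds appear in \cite{MZ,GXYZZ,CXYZ,YY} and larger constructions in \cite{TX,ZGlift}, but the maximum is unknown in general.

For shadows, the answer is complete. Let $\partial_j\cF$ be the \emph{$j$-shadow} of $\cF$, the collection of all $j$-sets that lie in at least one member. The starting point is the following theorem.

\begin{theorem}[Katona~\cite{Katona}]\label{thm:katona}
For $1\le t\le r\le n$, every nonempty $t$-intersecting family $\cF\subseteq\binom{[n]}r$ has $|\cF|\le|\partial_{r-t}\cF|$. The extremal families are exactly the families $\binom Qr$ with $Q\subseteq[n]$ and $|Q|=2r-t$.
\end{theorem}

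The method of Frankl and Pach \cite{FP} gives the same inequality from the VC bound alone, and a polynomial proof for $r=k+1$ can be found in \cite{GXYZZ}. The extremal families were determined recently by Zhao and Ge. The purpose of this note is to give a simpler proof of their theorem.

\begin{theorem}[Zhao and Ge~\cite{ZG}]\label{thm:main}
For $0\le k<r\le n$, every family $\cF\subseteq\binom{[n]}r$ with $\VC(\cF)\le k$ has $|\cF|\le|\partial_k\cF|$. The nonempty families attaining equality are exactly the families $\binom Qr$ with $Q\subseteq[n]$ and $|Q|=r+k$.
\end{theorem}

Like \cite{ZG}, we begin with the fact that, under equality, the monomials $x_T$ with $T\in\partial_k\cF$ form a basis for the functions on $\cF$. The proof in \cite{ZG} goes on to compute all coordinates of the monomials of degree $k+1$ by evaluating alternating binomial sums. It then passes through a matrix identity, a descent on missing traces and a sign argument for singleton traces, and it ends by invoking the equality case of Theorem~\ref{thm:katona}. We need none of these steps. Instead, we write the indicator of a member $H$ using only variables \emph{outside} $H$. For $T\subseteq H$, only the constant term can then contribute to the coordinate at $x_T$, so this coordinate is $1/\binom rk$. This at once determines the degree of every $k$-set in the shadow and the traces on every $(k+1)$-set in the shadow, and these two facts determine $\cF$.

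The closest precedent for this idea is in the appendix of the same paper. In \cite[Lemma~A.1]{ZG}, which concerns antichains of VC-dimension one, Zhao and Ge expand a point indicator in the outside variables and use positivity of the resulting coordinates to exclude missing singleton traces. Our contribution is to show that this device works for uniform families of every VC-dimension, and that it gives the whole classification without Katona's theorem. The reduction to low-degree monomials is the standard algebraic proof of the Sauer--Shelah lemma \cite{Smolensky,Gurvits}. All of these ingredients are proved below.

Theorem~\ref{thm:katona} is the case $k=r-t$ of Theorem~\ref{thm:main}, restricted to $t$-intersecting families, so it is reproved along the way. We also recover the equality case of the Frankl--Pach bound.

\begin{cor}[Zhao and Ge~\cite{ZG}]
If $1\le k<r\le n$ and $\cF\subseteq\binom{[n]}r$ has $\VC(\cF)\le k$, then $|\cF|<\binom nk$ unless $n=r+k$ and $\cF=\binom{[n]}r$.
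\end{cor}

Indeed, if $|\cF|\ge\binom nk$, then Theorem~\ref{thm:main} gives $\cF=\binom Qr$ with $|Q|=r+k$ and $\binom Qk=\binom{[n]}k$. As $k\ge1$, this means $Q=[n]$.

\medskip
\noindent\textbf{Organization of the paper.}
The inequality and the coordinate formula are proved in Section~\ref{sec:coordinates}, and the extremal families are identified in Section~\ref{sec:rigidity}. Section~\ref{sec:concluding} contains two remarks on the scope of the argument.

\section{The shadow coordinates}\label{sec:coordinates}

Fix $0\le k<r\le n$ and a nonempty family $\cF\subseteq\binom{[n]}r$ with $\VC(\cF)\le k$. We work in the space $\mathbb R^{\cF}$ of real functions on $\cF$. For $S\subseteq[n]$, let $x_S(F)=1$ if $S\subseteq F$ and $x_S(F)=0$ otherwise, so that $x_\varnothing=1$. Let $\deg(S)$ be the number of members containing $S$. For $H\in\cF$, let $\delta_H$ be the function that is $1$ at $H$ and $0$ at all other members.

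We use two identities. For $B\subseteq E\subseteq[n]$, the indicator of the members $F$ with $F\cap E=B$ is
\begin{equation}\label{eq:trace}
\chi_{E,B}=x_B\prod_{i\in E\setminus B}\bigl(1-x_{\{i\}}\bigr)=\sum_{B\subseteq S\subseteq E}(-1)^{|S\setminus B|}x_S.
\end{equation}
For $|S|\le k$, counting the $k$-sets between $S$ and a given member shows that
\begin{equation}\label{eq:lift}
x_S=\binom{r-|S|}{k-|S|}^{-1}\sum_{\substack{T\in\partial_k\cF\\ S\subseteq T}}x_T.
\end{equation}

\begin{lemma}\label{lem:outside}
For each $H\in\cF$, there are real numbers $c_S$ such that
\begin{equation}\label{eq:outside}
\delta_H=1+\sum_{\substack{S\subseteq[n]\setminus H\\ 1\le|S|\le k}}c_Sx_S.
\end{equation}
\end{lemma}

\begin{proof}
If $|E|>k$, then $E$ is not shattered, so $\chi_{E,B}=0$ for some $B\subseteq E$. By \eqref{eq:trace}, $x_E$ is then a linear combination of the $x_S$ with $S\subsetneq E$. By induction on $|E|$, every $x_E$ is a linear combination of the $x_S$ with $S\subseteq E$ and $|S|\le k$.

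No member other than $H$ is contained in $H$, so $\delta_H=\chi_{[n]\setminus H,\varnothing}$. By \eqref{eq:trace} and the previous paragraph, $\delta_H$ is a linear combination of the $x_S$ with $S\subseteq[n]\setminus H$ and $|S|\le k$. Evaluating at $H$ shows that the coefficient of $x_\varnothing$ is $1$.
\end{proof}

\begin{prop}\label{prop:span}
The functions $x_T$ with $T\in\partial_k\cF$ span $\mathbb R^{\cF}$. Hence $|\cF|\le|\partial_k\cF|$, and in the case of equality these functions are a basis.
\end{prop}

\begin{proof}
By \eqref{eq:lift} and \eqref{eq:outside}, their span contains every $\delta_H$.
\end{proof}

From now until the proof of Theorem~\ref{thm:main}, suppose that $|\cF|=|\partial_k\cF|$. For $T\in\partial_k\cF$ and $f\in\mathbb R^{\cF}$, let $\lambda_T(f)$ be the coordinate of $f$ at $x_T$ in this basis. Thus $\lambda_T$ is linear, and \eqref{eq:lift} gives
\begin{equation}\label{eq:low}
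\lambda_T(1)=\binom rk^{-1},\qquad\quad \lambda_T(x_S)=0\quad\text{if }|S|\le k\text{ and }S\not\subseteq T.
\end{equation}
The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
If $T\in\partial_k\cF$ and $T\subseteq U\subseteq[n]$, then $\lambda_T(x_U)=\deg(U)\big/\binom rk$.
\end{lemma}

\begin{proof}
Let $H$ be a member containing $T$. Each set $S$ in the sum in \eqref{eq:outside} is nonempty and disjoint from $H$, so it is not contained in $T$. Hence \eqref{eq:low} gives $\lambda_T(\delta_H)=1/\binom rk$. Now $x_U$ is the sum of $\delta_H$ over the $\deg(U)$ members $H$ containing $U$, and all of these members contain $T$.
\end{proof}

\section{Traces and rigidity}\label{sec:rigidity}

We apply Lemma~\ref{lem:key} twice, with $|U|=k$ and with $|U|=k+1$. The remainder of the argument is purely combinatorial.

\begin{prop}\label{prop:local}
The family $\cF$ has the following properties.
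\begin{enumerate}[(i)]
\item Every $T\in\partial_k\cF$ lies in exactly $\binom rk$ members.
\item The traces on any $E\in\partial_{k+1}\cF$ are exactly the nonempty subsets of $E$.
\end{enumerate}
\end{prop}

\begin{proof}
Since $\lambda_T(x_T)=1$, part (i) is the case $U=T$ of Lemma~\ref{lem:key}.

For (ii), let $\varnothing\ne B\subseteq E$. Choose $y\in B$ and put $T=E\setminus\{y\}\in\partial_k\cF$. Every set $S\ne E$ in the sum in \eqref{eq:trace} has size at most $k$ and contains $y$, so $\lambda_T(x_S)=0$ by \eqref{eq:low}. Therefore
\[
\lambda_T(\chi_{E,B})=\pm\lambda_T(x_E)=\pm\deg(E)\Big/\binom rk\ne0.
\]
Thus $\chi_{E,B}\ne0$, which says that $B$ is a trace on $E$. Since $E$ is not shattered, the one remaining subset $\varnothing$ is not a trace.
\end{proof}

Take any $E_0\in\partial_{k+1}\cF$ and any $y_0\in E_0$, and put $T_0=E_0\setminus\{y_0\}$. By (ii), some member $Z$ has trace $\{y_0\}$ on $E_0$, and so is disjoint from $T_0$. Put $Q=T_0\cup Z$, a set of size $r+k$. Call a $k$-set $T\subseteq Q$ \emph{good} if $T\in\partial_k\cF$ and $Q\setminus T\in\cF$. In particular, $T_0$ is good.

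\begin{claim}\label{claim:good}
Every $k$-subset of $Q$ is good.
\end{claim}

\begin{proof}
Let $T$ be good. Every member $F\supseteq T$ lies in $Q$: if $y\in F\setminus Q$, then $T\cup\{y\}\in\partial_{k+1}\cF$ is disjoint from the member $Q\setminus T$, contrary to (ii). There are only $\binom r{r-k}=\binom rk$ sets of size $r$ between $T$ and $Q$, so by (i) all of them are members. It follows that every $k$-set $T'\subseteq Q\setminus T$ is good, because $T'$ lies in the member $Q\setminus T$, and $Q\setminus T'$ is an $r$-set between $T$ and $Q$.

So goodness passes between disjoint $k$-subsets of $Q$, and it remains to use the connectivity of the Kneser graph. If two $k$-subsets of $Q$ differ by the exchange of one element, they leave $r-1\ge k$ points of $Q$ uncovered, so some $k$-subset of $Q$ is disjoint from both. Hence goodness is preserved by such exchanges, and every $k$-subset of $Q$ can be reached from $T_0$ by a sequence of them.
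\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The inequality is trivial for the empty family, and otherwise it is part of Proposition~\ref{prop:span}.

Suppose that $\cF$ is nonempty and attains equality. Claim~\ref{claim:good} gives an $(r+k)$-set $Q$ with $\binom Qr\subseteq\cF$. Since $k+1\le r$, every $(k+1)$-subset of $Q$ belongs to $\partial_{k+1}\cF$. A member not contained in $Q$ would avoid at least $k+1$ points of $Q$, contrary to Proposition~\ref{prop:local}(ii). Hence $\cF=\binom Qr$.

In the other direction, if $|Q|=r+k$, then $\binom Qr$ is $(r-k)$-intersecting and so has VC-dimension at most $k$. Its $k$-shadow is $\binom Qk$, and complementation in $Q$ is a bijection between the two families.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

The degree condition in Proposition~\ref{prop:local} is what replaces Katona's theorem, and the trace condition would not suffice without it. For $r=3$ and $k=2$, consider the triples
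\[
123,\ 134,\ 145,\ 156,\ 126,\ 235,\ 346,\ 245,\ 356,\ 246
\]
of the six-vertex projective plane. Every pair lies in two triples and every point in five. On a fixed triple, each of its pairs is therefore the trace of one other triple, and each of its points is the trace of two. This accounts for all nine other triples. So the family is intersecting and satisfies (ii), but it has $10$ members and its $2$-shadow has $15$.

Zhao and Ge also proposed a nonuniform version of their theorem.

\begin{conj}[Zhao and Ge~\cite{ZG}]\label{conj:antichain}
If $\mathcal A$ is a nonempty antichain of VC-dimension at most $d$, where $d\ge1$, and all its members have more than $d$ elements, then $|\mathcal A|\le|\partial_d\mathcal A|$. The extremal families are the families $\binom Qr$ with $r>d$ and $|Q|=r+d$.
\end{conj}

They proved it for $d\le2$ and showed that it implies Frankl's conjecture \cite{Frankl} on antichains of bounded VC-dimension, which is known for $n$ large in terms of $d$ \cite{GWXZ}. Our proof of Lemma~\ref{lem:outside} applies unchanged to any antichain, so the identity \eqref{eq:lift} is the only place where Section~\ref{sec:coordinates} needs uniformity. We do not have a substitute for that identity, and Conjecture~\ref{conj:antichain} is not settled by the present argument.

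\end{document}
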